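\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\jb}[1]{\langle #1\rangle}
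\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Mixing for the periodically modulated KdV]{Exponential mixing of white noise for the KdV equation with periodically modulated dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the modulated Korteweg-de Vries equation (KdV) on the circle with white noise initial data. For constant dispersion, white noise is invariant but not ergodic. We prove that a deterministic, time-periodic modulation of the dispersion can make it exponentially mixing. There is no forcing or damping, and the period map is invertible. The dispersion coefficient has bounded variation. It can be taken positive and equal to $1$ outside an arbitrarily short part of each period, in which it decreases to zero twice. The mixing rate can be prescribed, and for slow rates the period map is arbitrarily close to the integrable KdV flow.

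The main analytic step shows that compositions of small-dispersion KdV flows converge, in the weak operator topology, to an explicit Ornstein-Uhlenbeck semigroup of order $\frac32$. Thus the high frequencies of the solution act as a heat bath. We then place infinitely many such baths in one period, so that each is renewed by the next.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The modulated KdV and white noise}
We study the modulated KdV
\begin{equation}\label{kdv}
\partial_tu+\partial_x^3u\cdot\partial_tw=\partial_xu^2,\qquad (t,x)\in\R_+\times\T,\quad \T=\R/2\pi\Z,
\end{equation}
for real-valued $u$ of mean zero. The modulation $w$ is a given function of time, and $a=\partial_tw$ is the dispersion coefficient. With $a$ periodic, \eqref{kdv} is a model of dispersion management for long waves in an inhomogeneous waveguide \cite{CMG}.

Following the work of Chouk and Gubinelli \cite{CG} on Schr\"odinger equations, the Cauchy problem for \eqref{kdv} has been studied in depth for irregular $w$. Well-posedness in negative Sobolev spaces, including white noise data, is treated in \cite{CGLLO}; see also \cite{Ro,GGLO}. Gubinelli, Li, Li, and Oh \cite{GLLO} proved unconditional uniqueness in $L^2(\T)$ by a normal form reduction. In these works, the oscillation of $w$ weakens the nonlinear interactions. Our subject is the long-time behavior of \eqref{kdv}: can a modulation make the interactions accumulate, so that the solution relaxes to statistical equilibrium?

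The natural equilibrium is white noise. Write $u=\sum_{k\in\Z_*}u_ke^{ikx}$, where $\Z_*=\Z\setminus\{0\}$ and $u_{-k}=\overline{u_k}$. White noise is the measure $\mu$ under which the $u_k$, $k\ge1$, are independent standard complex Gaussians. It is the Gibbs measure of $\int u^2dx$, which \eqref{kdv} conserves for every $w$, and it is carried by the mean-zero space $H_0^{-1}(\T)$. The following is the only result on KdV that we take from the literature.

\begin{oldtheorem}\label{THM:A}
Let $a$ be a constant with $0<|a|\le1$.

\noindent\textup{(i)} \textup{(\cite{KT}; see also \cite{KV})} The flow of \eqref{kdv} on smooth functions extends to a jointly continuous group $(S^a_t)_{t\in\R}$ on $H_0^{-1}(\T)$.

\noindent\textup{(ii)} \textup{(\cite{QV,Oh,KMV})} Each $S^a_t$ preserves $\mu$.
\end{oldtheorem}

In our normalization, (ii) follows from \cite[Theorem 3.4]{KMV} by the scaling \eqref{scale} below with $\ld=1$. The mean is removed by a Galilean transformation, and the symmetry $u(t)\mapsto-u(-t)$ changes the sign of $a$.

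Since the construction of invariant Gibbs measures for dispersive equations \cite{LRS,Bo}, a basic question has been whether such measures are ergodic. The positive results in the literature that we know of have a source of fresh randomness built in. One source is a stochastic forcing, combined with damping \cite{To,GMR}. Another is infinite volume: see McKean \cite{McK} for the sinh-Gordon equation on the line, and the recent preprint \cite{Line} on the mixing conjecture of Killip, Murphy, and Visan \cite{KMV} for KdV on the line. On the circle, the flow in Theorem \ref{THM:A} is not ergodic. Its solutions are almost periodic \cite{KT}, and many of its invariant tori survive small Hamiltonian perturbations \cite{KP}. We are not aware of an earlier proof that $\mu$ is ergodic for \eqref{kdv} with any modulation.

\subsection{Main results}
Our coefficients are step functions with countably many steps, so that solutions can be defined through Theorem \ref{THM:A}.

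\begin{definition}\label{DEF:sol}
Suppose that $\R_+$ is partitioned into countably many intervals $[t',t'')$, on each of which $a$ is a constant with $0<|a|\le1$. A \emph{solution} to \eqref{kdv} is a map $u:\R_+\to H^{-1}_0(\T)$ whose Fourier coefficients are continuous in time and which satisfies $u(t)=S^{a(t')}_{t-t'}u(t')$ on each of these intervals.
\end{definition}

There is at most one solution for any initial datum. Indeed, two solutions that agree on $[0,t_*)$ agree at $t_*$ by continuity, and hence on the interval of the partition containing $t_*$. By a \emph{polynomial}, we mean a polynomial in finitely many of the $u_k$.

\begin{theorem}\label{THM:1}
Let $a_0$ be a right-continuous step function on $[0,1)$ with finitely many steps and $0<|a_0|\le1$, for example $a_0\equiv1$. Let $0<\eps<1$ and $\gamma>0$. Then there is a $1$-periodic coefficient $a$, of bounded variation on $[0,1]$, with the following properties.

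\smallskip\noindent\textup{(i) (coefficient).} There are $1-\eps<t_0<t_1<1$ such that $a=a_0$ on $[0,t_0)$. On each of $[t_0,t_1)$ and $[t_1,1)$, $a$ is a step function with values in $(0,\eps)$ which decreases to zero, and its jumps accumulate only at the right endpoint.

\smallskip\noindent\textup{(ii) (global flow).} For $\mu$-almost every $u$, \eqref{kdv} has a unique global solution $\Phi_t(u)$ with initial datum $u$. Each $\Phi_t$ preserves $\mu$, we have $\Phi_{t+1}=\Phi_t\circ\Phi_1$, and $\Phi_1$ is invertible modulo null sets.

\smallskip\noindent\textup{(iii) (exponential mixing).} For all polynomials $f,g$ and all $n\in\mathbb N$,
\[
\bigg|\int (f\circ\Phi_n)\,g\,d\mu-\int f\,d\mu\int g\,d\mu\bigg|\le C_{f,g}\,e^{-\gamma n}.
\]

\noindent\textup{(iv) (small perturbation).} Let $\Phi^0_t$, $0\le t\le1$, be the flow with coefficient $a_0$. If $\gamma\le\gamma_0(\eps)$, then we can also arrange that $\int\|\Phi_1(u)-\Phi_1^0(u)\|_{H^{-1}}^2\,d\mu\le\eps$.
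\end{theorem}

Thus the integrable map $S^1_1$ is a limit of exponentially mixing period maps of \eqref{kdv}. As a consequence, the ergodic hypothesis holds for this equation.

\begin{corollary}\label{COR:1}
Let $a$ be as in Theorem \ref{THM:1}.

\noindent\textup{(i)} If a probability measure $\nu$ is absolutely continuous with respect to $\mu$, then $\int f\circ\Phi_t\,d\nu\to\int f\,d\mu$ as $t\to\infty$, for every bounded measurable $f$.

\noindent\textup{(ii)} If $f\in L^1(\mu)$, then $\frac1T\int_0^Tf(\Phi_t(u))\,dt\to\int f\,d\mu$ as $T\to\infty$, for $\mu$-almost every $u$. In particular, along almost every solution, each $|u_k(t)|^2$ has time average $1$.
\end{corollary}

\begin{remark}
The coefficient is constructed by induction and is not explicit. It never vanishes, but it has left limit zero at two times in each period, and the proof relies on this. We do not know whether a smooth periodic coefficient, or one bounded away from zero, can make $\mu$ ergodic. The theorem concerns white noise of one fixed variance, and it says nothing about smooth data, which form a null set.
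\end{remark}

\subsection{High frequencies as a heat bath}
Treat the $u_k$, $k\in\Z_*$, as independent variables, put $\partial_k=\partial/\partial u_k$, and set
\begin{equation}\label{OU}
b_k=(3|k|)^{\frac32}e^{\frac{i\pi}4\operatorname{sgn}k},\qquad
\cL=\sum_{k\in\Z_*}\big((\Re b_k)\,\partial_k\partial_{-k}-b_ku_k\partial_k\big),\qquad P_\tau=e^{\tau\cL}.
\end{equation}
Then $P_\tau$ is the Ornstein-Uhlenbeck semigroup with drift $-b_ku_k$ and invariant measure $\mu$.

A \emph{block} $\bb$ is a finite list of coefficients $1\ge a_1>\dots>a_n>0$ and durations $d_1,\dots,d_n>0$. Its \emph{height} is $a_1$ and its \emph{length} is $|\bb|=\sum d_i$. Let $u(t)$, $0\le t\le|\bb|$, be obtained from $u$ by running $S^{a_1}$ for time $d_1$, then $S^{a_2}$ for time $d_2$, and so on. Define a unitary operator on $L^2(\mu)$ and a measure of oscillation by
\[
(V_\bb f)(u)=f(u(|\bb|)),\qquad
\omega_{k_0}(\bb)=\int\min\Big(1,\max_{|k|\le k_0}\sup_{t}|u_k(t)-u_k|^2\Big)d\mu .
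\]

\begin{theorem}\label{THM:2}
Given $\tau>0$ and $k_0\in\mathbb N$, there is a sequence of blocks $\bb$, with heights and lengths tending to zero, along which $V_\bb\to P_\tau$ in the weak operator topology of $L^2(\mu)$ and $\omega_{k_0}(\bb)\le C_{k_0}(\tau+\tau^2)$.
\end{theorem}

The exponent $\frac32$ has a simple origin. The pair of modes $(p+k,-p)$ forces the mode $k$ with a phase of size $akp^2t$. Up to time $t$, the pairs with $|p|\les(a|k|t)^{-1/2}$ act coherently and produce an increment of variance about $|k|^{3/2}a^{-1/2}t^{3/2}$. We fix this variance to be small and let $a\to0$, so that the frequencies responsible for it escape to infinity. This is the Euler scale of generalized hydrodynamics; see \cite{BDE} for KdV and \cite{AN} for rigorous results on the Toda lattice. The idea that many oscillators produce both noise and friction goes back to Ford, Kac, and Mazur \cite{FKM}.

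To make this rigorous, we use the Gardner transform \cite{MGK}, in the form of the conservation law for the reciprocal Green's function \cite{KV}, at non-real energy as in \cite{KMV}. Our key observation is that, at \emph{purely imaginary} energy, this transform approximates the resolvent of the generator of the dynamics; see \eqref{lap}. One normal form reduction then identifies the friction. Finally, a Chernoff product formula with random durations (compare \cite{Ch,Ku}) yields $P_\tau$.

Theorem \ref{THM:2} does not by itself give mixing. A periodic coefficient uses the same block again and again, and its bath is correlated with the low modes after the first use. We therefore let a second block renew the bath of the first, a third renew that of the second, and so on. Since $P_\tau$ is compact, each block moves the correlations created by its predecessor to still higher frequencies, and almost none of them return. Running the odd-numbered blocks before the even-numbered ones keeps the period map invertible. The order of choices is in the spirit of Anosov and Katok \cite{AK}, and the accumulation of scales at a finite time recalls Depauw's example \cite{De}. The weights in the final estimate play the role of the incoming and outgoing subspaces of \cite{LP} and the anisotropic norms of \cite{BKL}.

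Section \ref{SEC:2} contains preliminaries, and Section \ref{SEC:3} contains estimates for the Gardner transform that are uniform in the volume. We prove Theorem \ref{THM:2} in Section \ref{SEC:4}, and Theorem \ref{THM:1} and Corollary \ref{COR:1} in Section \ref{SEC:5}.

\section{Notations and preliminary tools}\label{SEC:2}

We write $\E$ for expectation, $\|\cdot\|_p$ for the $L^p$-norm of a random variable, $\jb{f,g}=\E[f\bar g]$, and $\wk$ for weak convergence in $L^2(\mu)$. Exponents $p$ are always finite. Primes on functions denote derivatives in $x$.

The Wick monomials $:\!u_{k_1}\cdots u_{k_n}\!:$ form an orthogonal basis of $L^2(\mu)$ consisting of eigenfunctions of $\cL$, with eigenvalues $-(b_{k_1}+\dots+b_{k_n})$. Hence $P_\tau$ is compact for $\tau>0$, and its norm on the functions of mean zero is $e^{-\tau\Re b_1}$. Every polynomial lies in a finite-dimensional $\cL$-invariant space of polynomials.

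Let $\T_\ell=\R/\ell\Z$, and fix $\kappa$ with $\Re\kappa>0$ and $\kappa^2\notin\R$. Let $q=Q'$ with $Q\in L^2(\T_\ell)$ real. We interpret the equation $\psi''=(q+\kappa^2)\psi$ on $\R$ as the system
\begin{equation}\label{sys}
\psi'=Q\psi+\chi,\qquad \chi'=(\kappa^2-Q^2)\psi-Q\chi,
\end{equation}
which has locally integrable coefficients and zero trace. Adding a constant to $Q$ changes only $\chi$. Since $(\Im\bar\psi\chi)'=(\Im\kappa^2)|\psi|^2$, no Floquet multiplier has modulus one. Thus there are Floquet solutions $\psi_+$ and $\psi_-$ which decay exponentially at $-\infty$ and $+\infty$, respectively. We have
\begin{equation}\label{wr}
|\Im(\bar\psi_+\chi_+)(x)|=|\Im\kappa^2|\int_{-\infty}^x|\psi_+|^2,
\end{equation}
so $\psi_+$ has no zeros, and the same is true of $\psi_-$. Define the periodic functions
\[
m_\pm=\pm\psi_\pm'/\psi_\pm,\qquad r_\pm=m_\pm-\kappa,\qquad y=r_++r_- .
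\]
They satisfy
\begin{equation}\label{ric}
\pm r_\pm'+2\kappa r_\pm+r_\pm^2=q .
\end{equation}
The Floquet multipliers are simple. Hence $m_\pm\mp Q=\pm\chi_\pm/\psi_\pm$ depends continuously on $Q\in L^2$ in the uniform norm.

\begin{lemma}\label{LEM:cons}
Let $q(\sigma)$ solve $\partial_\sigma q=-q'''+6qq'$ in $H^{-1}_0(\T_\ell)$, in the sense of Theorem \ref{THM:A}. Suppose that $q(\sigma)$ has a continuous primitive for almost every $\sigma$. Then the Fourier coefficients of $y$ are $C^1$ in $\sigma$ and, for almost every $\sigma$,
\begin{equation}\label{cons}
\partial_\sigma y=-y'''+\partial_x\sum_\pm\big(6\kappa r_\pm^2+2r_\pm^3\big).
\end{equation}
\end{lemma}

\begin{proof}
For smooth $q$, \eqref{ric} gives Gardner's identity
\[
(\pm\partial_x+2m_\pm)\big(\partial_\sigma r_\pm+r_\pm'''-\partial_x(6\kappa r_\pm^2+2r_\pm^3)\big)=\partial_\sigma q+q'''-6qq'=0 .
\]
The kernel of $\pm\partial_x+2m_\pm$ is spanned by $\psi_\pm^{-2}$, which is not periodic. This proves \eqref{cons} for smooth solutions. From \eqref{ric}, we also have $y'=m_-^2-m_+^2$ and
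\begin{equation}\label{cur}
-y''+\sum_\pm(6\kappa r_\pm^2+2r_\pm^3)=(2q-4\kappa^2)(y+2\kappa)+8\kappa^3 .
\end{equation}
Since $y'=-(y+2\kappa)(m_+-m_-)$, the map $q\mapsto y$ is continuous from $H_0^{-1}$ to $H^1$. Hence the equation $\partial_\sigma y=\partial_x((2q-4\kappa^2)(y+2\kappa))$ passes to limits of smooth solutions. Finally, \eqref{cur} extends to continuous $Q$ by uniform approximation.
\end{proof}

\section{The Gardner transform of white noise}\label{SEC:3}

Let $N\ge1$ be real, $\ell=2\pi N$, and $0<\ld\le1$. On $\T_\ell$, set
\[
\xi(x)=\ell^{-\frac12}\sum_{k\in\Z_*}u_ke^{ikx/N},\qquad
\ft F(k)=\ell^{-\frac12}\int_{\T_\ell}F(x)e^{-ikx/N}dx,
\]
so that $\ft\xi(k)=u_k$. In this section, $q=\ld\xi$. Constants may depend on $\kappa$ and $p$, but not on $N$ or $\ld$.

We realize $\xi$ as $B'-B(\ell)/\ell$, where $B$ is a Brownian motion on $[0,\ell]$. Divide $\T_\ell$ into arcs $I_j$ with lengths in $[1,2]$. Let $\xi^{(j)}$ be obtained by resampling the increments of $B$ on $I_j$ independently. A \emph{field} is a continuous random function $F=F[\xi]$ on $\T_\ell$ whose dependence on $\xi$ commutes with translations. With $F^{(j)}=F[\xi^{(j)}]$, put
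\[
[F]_p=\|F(0)\|_p+\max_j\int_{\T_\ell}\|F(x)-F^{(j)}(x)\|_p\,dx .
\]
This is a version of Wu's dependence measure \cite{Wu}. We write $F=\cO(\ld^n)$ if $[F]_p\les\ld^n$ for every $p\ge2$. Let $J_\pm=(2\kappa\pm\partial_x)^{-1}$, which is convolution with $e^{-2\kappa|x|}\mathbf 1_{\pm x>0}$, and let $\rho_\pm=J_\pm\xi$.

\begin{lemma}\label{LEM:field}
Let $h$ be a fixed Schwartz function on $\R$ or the kernel of $J_\pm$. Then, for $p\ge2$ and $k\ne0$,
\[
[FG]_p\les[F]_{2p}[G]_{2p},\qquad [h*F]_p\les[F]_p,\qquad [h*\xi]_p\les1,\qquad \|\ft F(k)\|_p\les[F]_p .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from the H\"older and Minkowski inequalities. Let $h_\ell$ be the periodization of $h$. The Gaussian variable $h*\xi(x)$ has bounded variance, and resampling on $I_j$ changes it in $L^p$ by at most $C(\sup_{z\in I_j}|h_\ell(x-z)|+\ell^{-1})$. This gives the third bound.

By translation invariance, $\E\ft F(k)=0$. Hence $\ft F(k)$ is the sum of the martingale differences $\E[\ft F(k)-\ft{F^{(j)}}(k)\,|\,\mathcal F_j]$, where $\mathcal F_j$ is generated by the increments of $B$ on $I_1,\dots,I_j$. There are at most $\ell$ of them, each of norm at most $\ell^{-1/2}[F]_p$. Burkholder's inequality gives the last bound.
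\end{proof}

The potential $\ld\xi$ is not uniformly small on a long circle, so the following expansions require a non-perturbative argument.

\begin{lemma}\label{LEM:exp}
We have $r_\pm=\ld\rho_\pm+\cO(\ld^2)$ and
\begin{equation}\label{exp}
r_\pm^2=\ld^2\rho_\pm^2-2\ld^3\rho_\pm J_\pm(\rho_\pm^2)+\cO(\ld^4),\qquad r_\pm^3=\ld^3\rho_\pm^3+\cO(\ld^4).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ric}, $r_\pm=\ld\rho_\pm-J_\pm(r_\pm^2)$. In view of Lemma \ref{LEM:field}, it suffices to show that $r_\pm=\cO(\ld)$ and to iterate this identity. By reflection, we only treat the sign $+$, which we omit.

\smallskip\noindent$\bullet$ \textbf{Step 1: local bounds.}
Fix $x$ and normalize $Q(x)=0$. Let $M=M(x)$ be the oscillation of a primitive of $\xi$ on $I=[x-1,x]$, so that $|Q|\le M$ on $I$. With $\phi(z)=\exp\int_x^zQ$, \eqref{sys} gives $(\phi\chi)'=\phi(\kappa^2-Q^2)\psi$. Thus, on $I$,
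\[
|\phi\chi-\chi(x)|\le e^{C(1+M)}\|\psi\|_{L^1(I)} .
\]
Let $\beta\ge0$ be a fixed bump function of integral one supported in $I$. Then $\int\beta\chi=-\int(\beta'+Q\beta)\psi$ and $\int\beta/\phi\ge e^{-M}$. Together these bound $\chi(x)$, and then $\sup_I|\chi|$, by $e^{C(1+M)}\|\psi\|_{L^1(I)}$. The first equation in \eqref{sys} gives the same bound for $\sup_I|\psi|$. Setting $\mathcal W(x)=\int_{-\infty}^x|\psi|^2$, we obtain
\[
|\psi(x)|^2+|\chi(x)|^2\le e^{C(1+M)}\big(\mathcal W(x)-\mathcal W(x-1)\big).
\]
On the other hand, $\mathcal W(x)\les|\psi(x)||\chi(x)|$ by \eqref{wr}. Hence $|\chi(x)|\les e^{C(1+M)}|\psi(x)|$. Note that $m(x)=\chi(x)/\psi(x)$. With $\Gamma(x)=e^{C(1+M(x))}$ and $C$ large, we conclude that
\begin{equation}\label{loc}
|r(x)|\le\Gamma(x),\qquad \frac1{\Gamma(x)}\le\frac{|\psi(x)|^2}{\mathcal W(x)}\le\Gamma(x),\qquad \frac{\mathcal W(x-1)}{\mathcal W(x)}\le1-\frac1{\Gamma(x)} .
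\end{equation}
All moments of $\Gamma(x)$ are bounded uniformly in $\ell$.

\smallskip\noindent$\bullet$ \textbf{Step 2: decay.}
Let $0\le x-z\le\ell$ and $n=\lfloor x-z\rfloor$. By \eqref{loc},
\[
\Big|\frac{\psi(z)}{\psi(x)}\Big|^2\le\Gamma(x)\Gamma(z)\prod_{i=0}^{n-1}\big(1-\Gamma(x-i)^{-1}\big).
\]
We have $M(x-i)\le M_i+|B(\ell)|/\ell$, where the $M_i$, $0\le i<n$, are independent copies of the oscillation of Brownian motion on a unit interval. Moreover, the event $|B(\ell)|>\ell$ has probability at most $2e^{-\ell/2}$. The product, which lies in $[0,1]$, therefore has expectation $\les e^{-cn}$. By H\"older's inequality,
\begin{equation}\label{dec}
\|\psi(z)/\psi(x)\|_p\les e^{-c_p(x-z)} .
\end{equation}
Since $\psi$ is a Floquet solution, we also have
\begin{equation}\label{flo}
|\psi(x-\ell)/\psi(x)|^2=\mathcal W(x-\ell)/\mathcal W(x)\le1-\Gamma(x)^{-1}.
\end{equation}

\noindent$\bullet$ \textbf{Step 3: comparison.}
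Let $\wt\xi$ be either $0$ or $\xi^{(j)}$, and mark the corresponding objects with a tilde. In the first case, $\wt r=0$ and $\wt\psi=e^{\kappa x}$. By \eqref{ric}, the function $v=r-\wt r-\ld(\rho-\wt\rho)$ solves
\[
v'+(m+\wt m)v=-\ld(r+\wt r)(\rho-\wt\rho).
\]
With $G(x,z)=\psi(z)\wt\psi(z)/(\psi(x)\wt\psi(x))$, periodicity gives
\[
v(x)=\frac{-\ld}{1-G(x,x-\ell)}\int_{x-\ell}^xG(x,z)\,(r+\wt r)(z)\,(\rho-\wt\rho)(z)\,dz .
\]
By \eqref{flo}, $|1-G(x,x-\ell)|^{-1}\le2\Gamma(x)$. Using \eqref{loc}, \eqref{dec}, and H\"older's inequality, we get
\[
\|v(x)\|_p\les\ld\int_{x-\ell}^xe^{-c_p(x-z)}\|(\rho-\wt\rho)(z)\|_{2p}\,dz .
\]
The choice $\wt\xi=0$ bounds the first term in $[r]_p$. The choice $\wt\xi=\xi^{(j)}$, after integration in $x$, bounds the second. Thus $[r]_p\les\ld[\rho]_{2p}\les\ld$.
\end{proof}

We now describe the Gaussian polynomials in \eqref{exp} as $N\to\infty$ with $k\in\Z_*$ fixed. For a continuous function $\alpha$ on $\R^3$ with $|\alpha(\zeta)|\les\prod_{j}(1+|\zeta_j|)^{-1}$, set
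\begin{align*}
T[\alpha]&=\frac1\ell\sum_{k_1+k_2+k_3=k}\alpha\Big(\frac{k_1}N,\frac{k_2}N,\frac{k_3}N\Big)u_{k_1}u_{k_2}u_{k_3},\\
c(\alpha)&=\frac1{2\pi}\int_\R\big(\alpha(z,-z,0)+\alpha(z,0,-z)+\alpha(0,z,-z)\big)dz .
\end{align*}
Let $T^\circ[\alpha]$ be the same sum with Wick monomials, and let $\Sigma=\{\zeta_1+\zeta_2+\zeta_3=0\}$.

\begin{lemma}\label{LEM:gauss}
The following hold as $N\to\infty$.

\noindent\textup{(i)} If $\Theta$ and $\wt\Theta$ are fixed linear combinations of variables $\ft{\rho_\pm^2}(k)$, for various $k\ne0$ and $\kappa$, then $\Theta\wk0$ and $\Theta\wt\Theta-\E[\Theta\wt\Theta]\wk0$.

\noindent\textup{(ii)} We have $\|T[\alpha]-c(\alpha)u_k-T^\circ[\alpha]\|_2\to0$, $T^\circ[\alpha]\wk0$, and $\limsup\|T^\circ[\alpha]\|_2\les\|\alpha\|_{L^2(\Sigma)}$.

\noindent\textup{(iii)} The variables $\ft{\rho_\pm^3}(k)$ and $\big(\rho_\pm J_\pm(\rho_\pm^2)\big)^{\wedge}(k)$ have the form $T[\alpha]$, with $c(\alpha)=\frac3{8\kappa^2}$ and $c(\alpha)=\frac1{8\kappa^3}$, respectively.
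\end{lemma}

\begin{proof}
(i) These variables are bounded in every $L^p$ by Lemma \ref{LEM:field}. Each $\ft{\rho_\pm^2}(k)$ is a sum of terms $u_{k_1}u_{k-k_1}$ with coefficients $O(\ell^{-1/2})$. Discard the terms that involve a given finite, symmetric set of modes. This causes an error $O(\ell^{-1/2})$ in $L^p$ and leaves a centered variable independent of those modes.

(ii) By Wick's formula, $T[\alpha]-T^\circ[\alpha]$ is $u_k$ times a Riemann sum for $c(\alpha)$. Similarly, $\|T^\circ[\alpha]\|_2^2$ is bounded by a constant times a Riemann sum for $\|\alpha\|_{L^2(\Sigma)}^2$. The coefficient of each fixed Wick monomial in $T^\circ[\alpha]$ is $O(\ell^{-1})$.

(iii) The symbols are $\prod_j(2\kappa\pm i\zeta_j)^{-1}$ and $(2\kappa\pm i(\zeta_2+\zeta_3))^{-1}\prod_j(2\kappa\pm i\zeta_j)^{-1}$. We use
\[
\frac1{2\pi}\int_\R\frac{dz}{4\kappa^2+z^2}=\frac1{4\kappa},\qquad \frac1{2\pi}\int_\R\frac{dz}{(4\kappa^2+z^2)^2}=\frac1{32\kappa^3}.
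\]
For the first symbol, each of the three integrals contributes $\frac1{8\kappa^2}$. For the second, they contribute $\frac1{32\kappa^3}$, $\frac1{32\kappa^3}$, and $\frac1{16\kappa^3}$.
\end{proof}

\section{The small dispersion limit}\label{SEC:4}

Given $N\ge1$ and $0<\ld\le1$, define $a$ and the rescaled solution $q$ by
\begin{equation}\label{scale}
a=\frac{\sqrt{2\pi}}{3\ld N^{3/2}},\qquad q(\sigma,x)=\frac1{3aN^2}\big(S^a_{\sigma/(aN^3)}u\big)\Big(\frac xN\Big).
\end{equation}
We always assume that $a\le1$. Then $q$ solves $\partial_\sigma q=-q'''+6qq'$ on $\T_\ell$, with $q(0)=\ld\xi$. By Theorem \ref{THM:A} and Fubini's theorem, Lemma \ref{LEM:cons} applies almost surely. We use the slow time $s=\sigma/N$. For a random variable $F=F(u)$, we write
\[
F(s)=U_sF=F\circ S^a_{s/(aN^2)},\qquad \cR F=\int_0^\infty e^{-s}F(s)\,ds,\qquad \Delta_k(s)=u_k(s)-u_k .
\]
The operators $U_s$ are isometries on every $L^p(\mu)$. In this section, $O(\cdot)$ denotes a bound in every $L^p(\mu)$, uniform in $N$ and $\ld$ but not in $p$, $k$, or the parameter $\Lambda$ below.

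\subsection{An approximate resolvent}
Fix $k\in\Z_*$ and $\Lambda\in\mathbb N$, and choose $\kappa$ by
\begin{equation}\label{kappa}
12ik\kappa^2=-\Lambda,\qquad \Re\kappa>0 .
\end{equation}
Define
\[
Y=\frac\kappa\ld\,\ft y(k),\qquad Z=\frac1{2\ld}\sum_\pm\ft{r_\pm^2}(k),\qquad E=\frac{2ik\kappa}\ld\sum_\pm\ft{r_\pm^3}(k),\qquad \Theta_{k,\Lambda}=\frac12\sum_\pm\ft{\rho_\pm^2}(k).
\]
By Lemmas \ref{LEM:field} and \ref{LEM:exp},
\begin{equation}\label{size}
Y=O(1),\qquad \Theta_{k,\Lambda}=O(1),\qquad Z=\ld\Theta_{k,\Lambda}+O(\ld^2),\qquad E=O(\ld^2).
\end{equation}
Adding the two equations \eqref{ric}, and using \eqref{cons} with \eqref{kappa}, we obtain
\begin{equation}\label{Y}
u_k=Y+Z+O(N^{-1}),\qquad \frac{dY}{ds}=-\Lambda Z+E+\frac{ik^3}{N^2}Y .
\end{equation}
Hence $(\Lambda-\frac d{ds})Y=\Lambda u_k-E+O(N^{-1})$. Integrating against $e^{-\Lambda s}$ gives the basic identity
\begin{equation}\label{lap}
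\Lambda\int_0^\infty e^{-\Lambda s}\Delta_k(s)\,ds=-Z+\int_0^\infty e^{-\Lambda s}E(s)\,ds+O(N^{-1}).
\end{equation}

\begin{lemma}\label{LEM:hol}
For every $p\ge2$, we have
\begin{align}
\|\Delta_k(s)\|_p&\les(\ld+N^{-1})s^{\frac12},&&0\le s\le1,\label{hol}\\
\Big\|\sup_{0\le \tilde s\le s}|\Delta_k(\tilde s)|\Big\|_p&\les(\ld+N^{-1})(1+s),&&s\ge0.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
For $s=1$, \eqref{hol} follows from \eqref{size} and \eqref{Y}. For $0<s<1$, replace $(\ld,N)$ by $(\ld s^{3/4},Ns^{-1/2})$. This leaves $a$ unchanged and turns the slow time $s$ into $1$, which gives \eqref{hol}. Then \eqref{sup} follows from stationarity and Kolmogorov's continuity estimate with $p>2$.
\end{proof}

Next, we average the cubic terms in time by a normal form reduction.

\begin{lemma}\label{LEM:nf}
For $\alpha$ as in Lemma \ref{LEM:gauss}, $\displaystyle\lim_{\ld\to0}\limsup_{N\to\infty}\|\cR T[\alpha]-c(\alpha)u_k\|_2=0$.
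\end{lemma}

\begin{proof}
Let $D=-i\partial_x$. For $\eta\in C_c^\infty(\R)$, define the field
\[
F_\eta=\frac1{4\kappa\ld}\,\eta(D)(4\kappa^2+D^2)\,y .
\]
Since $J_++J_-=4\kappa(4\kappa^2+D^2)^{-1}$, Lemma \ref{LEM:exp} and \eqref{cons} give
\[
F_\eta=\eta(D)\xi+\cO(\ld),\qquad \partial_\sigma F_\eta=iD^3\eta(D)\xi+\cO(\ld).
\]
Let $G=(F_{\eta_1}F_{\eta_2}F_{\eta_3})^\wedge(k)$. By Lemma \ref{LEM:field}, $G=O(1)$ and $\partial_\sigma G=iT[\alpha_1]+O(\ld)$, where
\[
\alpha_1(\zeta)=(\zeta_1^3+\zeta_2^3+\zeta_3^3)\,\eta_1(\zeta_1)\eta_2(\zeta_2)\eta_3(\zeta_3).
\]
Integration by parts in time gives $\cR\partial_\sigma G=N^{-1}(\cR G-G)$. Therefore
\begin{equation}\label{nf}
\limsup_{N\to\infty}\|\cR T[\alpha_1]\|_2\les_{\alpha_1}\ld ,
\end{equation}
and this extends to linear combinations of such symbols.

On $\Sigma$, we have $\zeta_1^3+\zeta_2^3+\zeta_3^3=3\zeta_1\zeta_2\zeta_3$. It follows that $c(\alpha_1)=0$. It also follows that these linear combinations are dense in $L^2(\Sigma)$, as one sees by taking $\eta_3=1$ on a large interval. By Lemma \ref{LEM:gauss}\,(ii),
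\[
\limsup_{N\to\infty}\|T[\alpha]-c(\alpha)u_k-T[\alpha_1]\|_2\les\|\alpha-\alpha_1\|_{L^2(\Sigma)} ,
\]
and the right-hand side can be made arbitrarily small. We conclude by \eqref{nf} and the bound $\cR u_k-u_k=O(\ld+N^{-1})$, which follows from \eqref{sup}.
\end{proof}

\subsection{The generator}
Fix $\ld$. By \eqref{hol}, the maps $s\mapsto U_sf$ are equicontinuous in $L^2(\mu)$, uniformly in $N$, for each polynomial $f$. By a diagonal argument, there is a sequence $N\to\infty$ along which
\[
U_s\to K_s\quad\text{in the weak operator topology, for every }s\ge0 .
\]
From now on, $N$ runs through this sequence, which depends on $\ld$. Each $K_s$ is a Markov operator preserving $\mu$, and $s\mapsto K_s$ is strongly continuous. We do not claim that the $K_s$ form a semigroup. Set $R=\int_0^\infty e^{-s}K_s\,ds$.

\begin{proposition}\label{PROP:gen}
For every polynomial $f$, as $\ld\to0$,
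\[
\|Rf-f-\ld^2\cL f\|_2=o(\ld^2),\qquad \int_0^\infty e^{-s}\|K_sf-f\|_2^2\,ds=o(\ld^2).
\]
\end{proposition}

\begin{proof}
As $N\to\infty$, $\Delta_k(s)$ and $\Delta_k(s)\Delta_l(s)$ converge weakly, since they are combinations of terms $gU_sh$ with $g,h$ polynomials and are bounded in every $L^p$. Call the limits $\delta_k(s)$ and $\delta_{kl}(s)$. By \eqref{sup},
\begin{equation}\label{dbd}
\delta_k(s)=O(\ld(1+s)),\qquad \delta_{kl}(s)=O(\ld^2(1+s)^2),
\end{equation}
and Taylor's formula gives
\begin{equation}\label{tay}
K_sf-f=\sum_k\partial_kf\,\delta_k(s)+\frac12\sum_{k,l}\partial_k\partial_lf\,\delta_{kl}(s)+O(\ld^3(1+s)^3).
\end{equation}

\noindent$\bullet$ \textbf{Step 1: the noise.} We claim that, for each fixed $s$, as $\ld\to0$,
\begin{equation}\label{noise}
\|\delta_k(s)\|_4=o(\ld),\qquad \|\delta_{kl}(s)-\E\delta_{kl}(s)\|_4=o(\ld^2).
\end{equation}
Let $0<\epsilon<1$, and let $\beta$ be a continuous probability density supported in $[s,s+\epsilon^2]$. By the Weierstrass theorem in the variable $e^{-t}$, there are finitely many constants $c_\Lambda$ with
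\[
\Big|\beta(t)-\sum_\Lambda c_\Lambda\Lambda e^{-\Lambda t}\Big|\le\epsilon e^{-t},\qquad t\ge0 .
\]
Put $\Theta=-\sum_\Lambda c_\Lambda\Theta_{k,\Lambda}$. Lemma \ref{LEM:hol}, \eqref{lap}, and \eqref{size} yield
\[
\limsup_{N\to\infty}\|\ld^{-1}\Delta_k(s)-\Theta\|_4\le C\epsilon+C_\epsilon\ld .
\]
There is a similar approximation $\wt\Theta$ of $\ld^{-1}\Delta_l(s)$. Apply Lemma \ref{LEM:gauss}\,(i), then let $\ld\to0$, and finally let $\epsilon\to0$. This proves \eqref{noise} with $L^2$ in place of $L^4$. Interpolation with \eqref{dbd} gives \eqref{noise}.

The second assertion of the proposition now follows from \eqref{dbd}, \eqref{tay}, \eqref{noise}, and dominated convergence.

\smallskip\noindent$\bullet$ \textbf{Step 2: the friction.} Take $\Lambda=1$. By \eqref{lap} and \eqref{exp},
\[
\cR u_k-u_k=-\ld\Theta_{k,1}+\ld^2\sum_\pm\big(\rho_\pm J_\pm(\rho_\pm^2)\big)^\wedge(k)+2ik\kappa\ld^2\sum_\pm\cR\,\ft{\rho_\pm^3}(k)+O(\ld^3+N^{-1}).
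\]
We pass to the weak limit, using Lemmas \ref{LEM:gauss} and \ref{LEM:nf}. The first term disappears. Hence the limit is $O(\ld^2)$ in every $L^p$, and in $L^2$ it equals
\[
\ld^2\Big(\frac1{4\kappa^3}+\frac{3ik}{2\kappa}\Big)u_k+o(\ld^2).
\]
By \eqref{kappa}, $\frac{3ik}{2\kappa}=-\frac1{8\kappa^3}$ and $\kappa=(12|k|)^{-1/2}e^{\frac{i\pi}4\operatorname{sgn}k}$. The bracket therefore equals $\frac1{8\kappa^3}=-b_k$. After interpolation, we obtain
\begin{equation}\label{fric}
\int_0^\infty e^{-s}\delta_k(s)\,ds=-\ld^2b_ku_k+o(\ld^2)\quad\text{in }L^4(\mu).
\end{equation}

\noindent$\bullet$ \textbf{Step 3: the variance.} Invariance of $\mu$ gives $\E[\Delta_k\Delta_l]=-\E[u_l\Delta_k]-\E[u_k\Delta_l]$. Hence, by \eqref{dbd}, \eqref{noise}, and \eqref{fric},
\[
\int_0^\infty e^{-s}\delta_{kl}(s)\,ds=2\ld^2(\Re b_k)\mathbf 1_{k+l=0}+o(\ld^2)\quad\text{in }L^4(\mu).
\]
Integrating \eqref{tay} against $e^{-s}$ and comparing with \eqref{OU}, we obtain the first assertion.
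\end{proof}

\subsection{Composition of flows}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Fix $\epsilon>0$ and a finite set $\mathcal P$ of polynomials. It suffices to find a block of height and length at most $\epsilon$ which satisfies the bound on $\omega_{k_0}$ and $|\jb{(V_\bb-P_\tau)f,g}|\le\epsilon$ for $f,g\in\mathcal P$. Let $n$ be large and set $\ld^2=\tau/n$.

\smallskip\noindent$\bullet$ \textbf{Step 1: the durations.}
Let $s_1,\dots,s_n$ be independent exponential random variables of mean one. For $f\in\mathcal P$, put $f_i=P_{(n-i)\ld^2}f$. These polynomials lie in a fixed bounded subset of a finite-dimensional space, on which Proposition \ref{PROP:gen} holds uniformly. We write
\[
K_{s_1}\cdots K_{s_n}f-P_\tau f=\sum_{i=1}^nK_{s_1}\cdots K_{s_{i-1}}\big[(K_{s_i}-R)f_i+(R-P_{\ld^2})f_i\big].
\]
The terms with $R-P_{\ld^2}$ have total norm $n\,o(\ld^2)$. The terms with $K_{s_i}-R$ are $L^2(\mu)$-valued martingale differences in $(s_1,\dots,s_n)$, so their sum has mean square norm $n\,o(\ld^2)$. Thus
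\begin{equation}\label{prod}
\|K_{s_1}\cdots K_{s_n}f-P_\tau f\|_2\to0\quad\text{in probability as }n\to\infty .
\end{equation}

Given $s_1,\dots,s_n$, let $X_0,\dots,X_n$ be the Markov chain with initial law $\mu$ and transition operators $K_{s_i}$. Put
\[
\mathcal M=\min\Big(1,\max_{i\le n}\max_{|k|\le k_0}|u_k(X_i)-u_k(X_0)|^2\Big).
\]
After averaging over the $s_i$, the chain has transition operator $R$. For this averaged chain, $u_k(X_i)-u_k(X_0)$ is the sum of $\sum_{j<i}((R-1)u_k)(X_j)$ and a martingale. We have $\|(R-1)u_k\|_2\les\ld^2$. The martingale increments have second moment at most $2\Re\jb{(1-R)u_k,u_k}\les\ld^2$. By Doob's inequality, the average of $\E\mathcal M$ over the $s_i$ is $\les_{k_0}\tau+\tau^2$.

By \eqref{prod} and Markov's inequality, we can now fix $n$ and $s_1,\dots,s_n>0$ such that
\begin{equation}\label{good}
\max_{f,g\in\mathcal P}|\jb{(K_{s_1}\cdots K_{s_n}-P_\tau)f,g}|\le\frac\epsilon2,\qquad \E\mathcal M\les_{k_0}\tau+\tau^2,\qquad \sum_{i=1}^n(1+s_i)^4\les n .
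\end{equation}

\noindent$\bullet$ \textbf{Step 2: the coefficients.}
Let $g_0,g_n\in L^2(\mu)$ and let $g_1,\dots,g_{n-1}$ be bounded. The expression
\begin{equation}\label{multi}
\E\big[g_0\,A_1\big(g_1\,A_2(\cdots g_{n-1}A_ng_n)\big)\big]
\end{equation}
is weakly continuous in each operator $A_i$ separately. Start from $A_i=K_{s_i}$. For $i=1,\dots,n$ in turn, replace $K_{s_i}$ by $U_{s_i}$ with a large parameter $N=N_i$. In this way we change any given finite family of expressions \eqref{multi} by as little as we wish. We may take $\ld^{-1}\le N_1<\dots<N_n$, with $N_1$ arbitrarily large.

Define $\bb$ by $a_i=\sqrt{2\pi}/(3\ld N_i^{3/2})$ and $d_i=s_i/(a_iN_i^2)=3\ld s_i/\sqrt{2\pi N_i}$. For large $N_1$, its height and length are at most $\epsilon$. The operator $V_\bb$ is the product of the $U_{s_i}$, in the order $i=1,\dots,n$ from left to right. By \eqref{good}, we can thus ensure that $|\jb{(V_\bb-P_\tau)f,g}|\le\epsilon$ on $\mathcal P$.

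It remains to bound $\omega_{k_0}(\bb)$. The variable $\mathcal M$ is a bounded continuous function of finitely many coordinates, whose individual laws are fixed. By truncation and the Stone-Weierstrass theorem, it can be approximated in $L^1$, uniformly over all couplings of these laws, by a finite sum of products $\prod_i g_i(X_i)$ with bounded $g_i$. The expectations of these products have the form \eqref{multi}. Hence we can ensure that $\E\mathcal M\les_{k_0}\tau+\tau^2$ still holds when $X_i$ is replaced by the solution at the end of the $i$th step of $\bb$.

Finally, let $\mathrm{osc}_i$ be the largest displacement of the modes $|k|\le k_0$ during the $i$th step. By invariance of $\mu$, \eqref{sup}, and \eqref{good},
\[
\E\max_i\mathrm{osc}_i^2\le\Big(\sum_{i=1}^n\E\,\mathrm{osc}_i^4\Big)^{\frac12}\les_{k_0}(n\ld^4)^{\frac12}\le\tau .
\]
Together with the bound on $\mathcal M$, this gives $\omega_{k_0}(\bb)\les_{k_0}\tau+\tau^2$.
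\end{proof}

\section{Construction of the mixing modulation}\label{SEC:5}

All operators in this section act on $H=\{f\in L^2(\mu):\E f=0\}$, with norm $\|\cdot\|$. A \emph{truncation} is the orthogonal projection onto the span of the non-constant Wick monomials with $\Re(b_{k_1}+\dots+b_{k_n})\le M$, for some $M$. Truncations have finite rank and converge strongly to the identity as $M\to\infty$. Set
\begin{equation}\label{par}
\theta=e^{-\frac\gamma2},\qquad \eta=\frac{\theta-\theta^2}3,\qquad \eps_j=\frac{\eta^2\theta^{4j+6}}{3\cdot2^{j}},\qquad \tau_1=\frac{2\gamma}{\Re b_1}.
\end{equation}
Then $\|P_{\tau_1}\|=\theta^4$, $\eps_{j+2}\le\frac14\eps_j$, and $\sum_{i\ge0}\eps_{j+2i}\le2\eps_j$.

\subsection{Choice of the blocks}
Let $\mathcal S$ be the family of unitary operators $f\mapsto f\circ\Phi^0_t$, $0\le t\le1$. These operators and their adjoints are strongly continuous in $t$. Given blocks $\bb_j$, $j\ge1$, and $S\in\mathcal S$, we write
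\[
V_j=V_{\bb_j},\qquad W_{-1}=S,\qquad W_0=1,\qquad W_j=W_{j-2}V_j .
\]

\begin{lemma}\label{LEM:choice}
There are numbers $\tau_j>0$ for $j\ge2$, blocks $\bb_j$ for $j\ge1$, and truncations $0=\Pi_0\le\Pi_1\le\cdots$ increasing to the identity, such that for every $j\ge1$ and $S\in\mathcal S$,
\begin{gather}
\|(V_j-1)\Pi_{j-1}\|+\|(V_j-1)W_{j-2}^*\Pi_{j-1}\|\le\eps_j,\label{Ca}\\
\|(1-\Pi_j)W_{j-2}\Pi_{j-1}\|+\|(1-\Pi_j)W_{j-2}P_{\tau_j}\|+\|P_{\tau_j}(1-\Pi_j)\|\le\eps_j,\label{Cb}\\
\|\Pi_{j+1}W_{j-2}(V_j-P_{\tau_j})\Pi_{j+1}\|\le\eps_j.\label{Cc}
\end{gather}
Moreover, the height and length of $\bb_j$ are less than $2^{-j}\eps$, the height of $\bb_{j+2}$ is less than every coefficient of $\bb_j$, and $\omega_j(\bb_j)\le4^{-j}$ for $j\ge2$.
\end{lemma}

\begin{proof}
We make the choices in the order
\[
\Pi_1;\quad \tau_2,\ \Pi_2,\ \bb_1;\quad \tau_3,\ \Pi_3,\ \bb_2;\quad \tau_4,\ \Pi_4,\ \bb_3;\quad\dots
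\]
When $\tau_j$ is chosen, $\Pi_{j-1}$ and the blocks in $W_{j-2}$ are known. Consider the vectors $f$ and $W_{j-2}^*f$, where $f$ is in the unit ball of the range of $\Pi_{j-1}$ and $S\in\mathcal S$. They form a compact set $\mathcal K_j$. Choose $\tau_j$ so small that $2\Re\jb{(1-P_{\tau_j})f,f}\le\eps_j^2/8$ on $\mathcal K_j$ and $C_j(\tau_j+\tau_j^2)\le4^{-j}$, where $C_j$ is the constant in Theorem \ref{THM:2}.

The operators $\Pi_{j-1}$ and $P_{\tau_j}$ are compact. Hence \eqref{Cb} holds, uniformly in $S$, for every sufficiently large truncation $\Pi_j$. We take one with $M\ge j$.

Once $\Pi_{j+1}$ is known, we take $\bb_j$ far out in the sequence given by Theorem \ref{THM:2} with $\tau=\tau_j$ and $k_0=j$. Along that sequence, $\jb{V_\bb f,g}\to\jb{P_{\tau_j}f,g}$ uniformly for $f$ and $g$ in compact sets. This gives \eqref{Cc}. It also gives \eqref{Ca}, because $\|(V-1)f\|^2=2\Re\jb{(1-V)f,f}$ for unitary $V$. For $j=1$, \eqref{Ca} is trivial, so $\tau_1$ is unrestricted.
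\end{proof}

Set $t_0=1-\sum_j|\bb_j|$ and $t_1=t_0+\sum_{j\text{ odd}}|\bb_j|$. We define $a$ as follows. It equals $a_0$ on $[0,t_0)$. It follows $\bb_1,\bb_3,\bb_5,\dots$ on $[t_0,t_1)$, and $\bb_2,\bb_4,\dots$ on $[t_1,1)$. We extend it periodically. From now on, $Sf=f\circ\Phi^0_{t_0}$.

By \eqref{Ca}, both $W_{j+2i}$ and $W_{j+2i}^*$ converge as $i\to\infty$ on the range of each truncation, and hence strongly. Thus $A_j=\lim_{i}W_{j+2i}$ is unitary. It depends only on the parity of $j$, and $\|(A_j-W_{j-2})\Pi_{j-1}\|\le2\eps_j$. Using this bound for $j$ and for $j+2$, together with \eqref{Cb} and \eqref{Cc}, we obtain
\begin{gather}
\|(1-\Pi_j)A_j\Pi_{j-1}\|\le3\eps_j,\label{P1}\\
\|\Pi_{j+1}A_j\Pi_{j+1}-\Pi_jW_{j-2}P_{\tau_j}\Pi_j\|\le3\eps_j.\label{P2}
\end{gather}

\subsection{Decay of correlations}
By \eqref{P1} and \eqref{P2}, $A_j$ sends the range of $\Pi_{j+1}-\Pi_j$ almost entirely into that of $\Pi_{j+2}-\Pi_{j+1}$. The operator of the other parity then moves it out by one more level. The next lemma turns this outward motion into exponential decay.

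\begin{lemma}\label{LEM:mix}
Let $J$ be even, and let $f,g$ be in the range of $\Pi_J$. Then, for all $n\ge0$,
\[
|\jb{(A_1A_2)^nf,g}|\le\eta^{-1}\theta^{2n-4J}\|f\|\|g\| .
\]
\end{lemma}

\begin{proof}
Define $g_j^0=g$ and $g_j^{n+1}=A_j^*g^n_{j+1}$. These vectors depend on $j$ only through its parity, and $g_J^{2n}=((A_1A_2)^*)^ng$. For $j\ge1$, put
\[
x_n(j)=\|\Pi_jg_j^n\|,\qquad z_n(j)=\|(\Pi_{j+1}-\Pi_j)g_j^n\|,\qquad e_n(j)=3\sum_{m\ge j}\eps_m\,x_n(m+3).
\]
Let $h=g^n_{j+1}$, and decompose
\[
h=\Pi_{j+1}h+(\Pi_{j+2}-\Pi_{j+1})h+\sum_{m=j+2,\,j+4,\dots}(\Pi_{m+2}-\Pi_m)h .
\]
We apply $\Pi_{j+1}A_j^*$ to each term. For the first term, we use \eqref{P2} and $\|\Pi_{j+1}h\|\le x_n(j+3)$. The second term has norm $z_n(j+1)$. For the terms in the sum, we have $A_j=A_m$ and $\Pi_{j+1}\le\Pi_{m-1}$. Hence \eqref{P1} bounds their contributions by $3\eps_m\|\Pi_{m+3}h\|=3\eps_mx_n(m+3)$. Altogether,
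\[
\big\|\Pi_{j+1}g_j^{n+1}-\Pi_jP_{\tau_j}^*W_{j-2}^*\Pi_jh\big\|\le z_n(j+1)+e_n(j).
\]
For $j\ge2$, we have $h=g^n_{j-1}$, so $\|\Pi_jh\|\le x_n(j-1)+z_n(j-1)$. For $j=1$, we use $\|\Pi_1h\|\le x_n(2)$ and $\|P_{\tau_1}\|=\theta^4$. We arrive at
\begin{equation}\label{rec}
\begin{split}
z_{n+1}(j)&\le z_n(j+1)+e_n(j),\\
x_{n+1}(j)&\le x_n(j-1)+z_n(j-1)+z_n(j+1)+e_n(j),\qquad j\ge2,\\
x_{n+1}(1)&\le\theta^4x_n(2)+z_n(2)+e_n(1).
\end{split}
\end{equation}

Let $C_g=\eta^{-1}\theta^{-2J}\|g\|$. We prove by induction on $n$ that
\begin{equation}\label{ind}
x_n(j)\le C_g\theta^{n-2j},\qquad z_n(j)\le\eta C_g\theta^{n+2j},\qquad j\ge1 .
\end{equation}
This holds for $n=0$, since $z_0(j)=0$ for $j\ge J$. If it holds for $n$, then \eqref{par} gives $e_n(j)\le\eta^2C_g\theta^{n+2j}$. From \eqref{rec}, we then obtain, for all $j\ge1$,
\[
z_{n+1}(j)\le(\theta^2+\eta)\,\eta C_g\theta^{n+2j},\qquad x_{n+1}(j)\le(\theta^2+3\eta)\,C_g\theta^{n-2j}.
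\]
Since $\theta^2+3\eta=\theta$, this proves \eqref{ind}. Finally, $|\jb{(A_1A_2)^nf,g}|\le\|f\|\,x_{2n}(J)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{THM:1}]
(i) This follows from the construction. Since $a$ is monotone on $[t_0,t_1)$ and on $[t_1,1)$, it has bounded variation on $[0,1]$.

\smallskip
(ii) By Theorem \ref{THM:A}, the solution exists on $[0,t_1)$ and has law $\mu$ at each time. The bounds $\omega_j(\bb_j)\le4^{-j}$ imply that, almost surely, the largest displacements of each fixed mode during $\bb_1,\bb_3,\dots$ are summable. Hence every $u_k(t)$ has a limit as $t\uparrow t_1$. The limiting sequence again has law $\mu$, so it defines an element of $H_0^{-1}(\T)$ almost surely. We restart from this element and argue in the same way on $[t_1,1]$.

This defines the measure-preserving maps $\Phi_t$, $0\le t\le1$, on a set of full measure. Iteration gives global solutions on a set of full measure, with $\Phi_{t+1}=\Phi_t\circ\Phi_1$. Uniqueness was shown after Definition \ref{DEF:sol}.

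Let $f\in H$ be a bounded continuous function of finitely many modes. By dominated convergence, $f\circ\Phi_{t_1}=\lim_iW_{2i+1}f=A_1f$. By density, this holds for all $f\in H$. In the same way, $A_2$ is composition with the map from time $t_1$ to time $1$. Thus
\begin{equation}\label{koop}
f\circ\Phi_1=A_1A_2f,\qquad f\in H .
\end{equation}
This operator is unitary. A measure-preserving map of a standard probability space whose composition operator is onto is invertible modulo null sets.

\smallskip
(iii) Every polynomial of mean zero lies in the range of some $\Pi_J$. The claim follows from \eqref{koop} and Lemma \ref{LEM:mix}, applied to $f-\E f$ and $\bar g-\E\bar g$, since $\theta^2=e^{-\gamma}$.

\smallskip
(iv) Both maps preserve $\mu$. We can therefore choose $k_0=k_0(\eps)$ such that the modes $|k|>k_0$ contribute at most $\eps/2$ to the integral. In Lemma \ref{LEM:choice}, take $\Pi_1$ so large that its range contains $u_k$ for $|k|\le k_0$. For these $k$, \eqref{Ca} gives
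\[
\|A_1A_2u_k-Su_k\|\le2\eps_2+2\eps_3+\|(V_1-1)u_k\| .
\]
By the choice of $\bb_1$, we can make $\|(V_1-1)u_k\|^2$ as close as we wish to $2\Re(1-e^{-\tau_1b_k})$. This quantity, $\eps_2$, and $\eps_3$ all tend to zero with $\gamma$. Finally, the total length $1-t_0$ of the blocks can be taken arbitrarily small, and $Su_k\to u_k\circ\Phi_1^0$ as $t_0\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:1}]
By density of the polynomials, $f\circ\Phi_n\wk\E f$ for every $f\in L^2(\mu)$, uniformly for $f$ in compact sets. The Fourier coefficients of the solution are continuous in time, and each $\Phi_t$ preserves $\mu$. Hence $t\mapsto f\circ\Phi_t$ is continuous in $L^2(\mu)$, and $\{f\circ\Phi_t:0\le t\le1\}$ is compact. Since $\Phi_{n+t}=\Phi_t\circ\Phi_n$, we obtain (i) when $d\nu/d\mu$ is bounded. The general case follows by approximating the density in $L^1(\mu)$.

For (ii), we may assume that $f\ge0$. It then suffices to apply Birkhoff's theorem to the ergodic map $\Phi_1$ and the function $\int_0^1f\circ\Phi_t\,dt$.
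\end{proof}

\end{document}
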